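\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\tensor}[1]{\mathfrak{#1}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\Var}[1]{\mathcal{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Identifiability up to twice Kruskal's bound]{An effective criterion for identifiability of tensors and cubic forms up to twice Kruskal's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{tensor rank decomposition, Waring decomposition, effective identifiability, Kruskal criterion, Koszul flattening}
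\subjclass[2020]{15A69, 14N07, 14Q20}

\begin{document}

\begin{abstract}
Chiantini, Ottaviani and Vannieuwenhoven proved that Kruskal's criterion, applied to a tensor reshaped to order three, is effective: it certifies the uniqueness of almost every decomposition whose length is in its range. We give a criterion that is effective in asymptotically at least twice that range, for every order and every reshaping, over both the real and the complex field. It replaces the matrix slices in Kruskal's argument with Koszul flattenings of projections of the tensor. For $n\times n\times n$ tensors and for cubic forms in $n$ variables it is effective up to rank $3n-10n^{3/4}$. Earlier criteria stop below $2n$, which is also the limit of rank bounds from linear flattenings. Up to rank $(3-\eps)n$, the test requires $2^{O(n)}$ operations, like the usual computation of Kruskal ranks.
\end{abstract}

\maketitle

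\section{Introduction}
Let $\F$ be $\R$ or $\C$, let $d\ge3$, and consider a decomposition
\begin{align}\label{eqn_dec}
 \tensor{A}=\sum_{i=1}^r \vect{a}_i^1\otimes\vect{a}_i^2\otimes\cdots\otimes\vect{a}_i^d,\qquad \vect{a}_i^j\in\F^{n_j},
\end{align}
into rank-$1$ terms. The tensor $\tensor{A}$ is \emph{$r$-identifiable} if, up to the order of the terms, it has no other decomposition of length at most $r$. This property allows one to read the terms as the components of a mixture or as the parameters of a statistical model. The problem of \emph{specific identifiability} asks for a proof that a given decomposition has this property.

Chiantini, Ottaviani and Vannieuwenhoven \cite{COV} call a criterion for this problem \emph{effective} if it succeeds on a dense set of inputs. Their main theorem concerns reshaping. Take a partition $\vect{h}\sqcup\vect{k}\sqcup\vect{l}=\{1,\ldots,d\}$ into nonempty sets, write $\Pi_\vect{h}=\prod_{j\in\vect{h}}n_j$ and so on, and assume $\Pi_\vect{h}\ge\Pi_\vect{k}\ge\Pi_\vect{l}$. They show that Kruskal's criterion \cite{Kruskal}, applied to $\tensor{A}$ as a $\Pi_\vect{h}\times\Pi_\vect{k}\times\Pi_\vect{l}$ tensor, is effective for
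\begin{align}\label{eqn_cov}
 r\le\min\bigl\{\tfrac12(\Pi_\vect{h}+\Pi_\vect{k}+\Pi_\vect{l})-1,\ \Pi_\vect{k}+\Pi_\vect{l}-2\bigr\}.
\end{align}
For $n\times n\times n$ tensors this reads $r\le\frac32n-1$. The largest ranges known to us for that format are $2n-\sqrt n-1$, due to Domanov and De Lathauwer \cite{DDL2015}, and $(2-\eps)n$ with a polynomial-time test, due to Kothari, Moitra and Wein \cite{KMW}. There is an obstacle at $2n$: a certificate of identifiability also proves that the rank is $r$, and Lovitz \cite{Lovitz} showed that linear flattenings cannot prove lower bounds above $2n-1$.

The range of a criterion should be judged together with its cost, because identifiability can always be decided by eliminating the entries of a hypothetical second decomposition. For an $n\times n\times n$ tensor with $r$ proportional to $n$, this involves on the order of $n^2$ unknowns, and still on the order of $n^{3/2}$ if the tensor is first compressed to the smallest cubical format that can be generically $r$-identifiable. The cost of elimination is exponential in this number. By contrast, computing Kruskal ranks takes $2^{O(n)}$ operations.

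We introduce a criterion, called the \emph{Koszul--Kruskal criterion}, that passes $2n$ at the latter cost. One projects the first factor of the reshaped tensor onto a space of small dimension and takes a Koszul flattening of the result. The criterion requires that the projections of lowest flattening rank are exactly those that annihilate as many of the given terms as possible. Our first main result, proved in Section \ref{sec_criterion}, is the following.

\begin{theorem}\label{thm_main}
For every $d\ge3$ and $0<\eps\le\frac12$ there is an $n_0$ with the following property. If all $n_j\ge n_0$ and $\Pi_\vect{h}\ge\Pi_\vect{k}\ge\Pi_\vect{l}$, then the Koszul--Kruskal criterion, applied to the reshaped tensor, is effective over $\R$ and $\C$ for
\begin{align}\label{eqn_main}
 \Pi_\vect{l}\le r\le(1-\eps)\bigl(\min\{\Pi_\vect{h},\eps^{-1}\Pi_\vect{k}\}+\Pi_\vect{k}+\Pi_\vect{l}\bigr).
\end{align}
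A version of it that is effective in the same range can be tested with $2^{O_\eps(r)}\Pi^{O(1)}$ operations, where $\Pi=n_1\cdots n_d$.
\end{theorem}

Ranks below $\Pi_\vect{l}$ are covered by Kruskal's criterion. The upper bound in \eqref{eqn_main} is at least $2(1-\eps)$ times the one in \eqref{eqn_cov}. The second main result, proved in Section \ref{sec_symmetric}, has an explicit error term and includes symmetric tensors.

\begin{theorem}\label{thm_cubic}
The Koszul--Kruskal criterion is effective for decompositions in $\F^n\otimes\F^n\otimes\F^n$, and for Waring decompositions in $S^3\F^n$, whenever
\[
 n\le r\le 3n-10n^{3/4}.
\]
For fixed $\eps>0$ and large $n$, a version of it that is effective for $n\le r\le(3-\eps)n$ can be tested with $2^{O_\eps(n)}$ operations.
\end{theorem}

The constant $3$ is optimal for this criterion; see Remark \ref{rem_limit}. We do not reach the range of generic identifiability, which extends to about $n^2/3$ \cite{BCO}, and our test does not run in polynomial time.

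The paper is organized as follows. Section \ref{sec_prelim} collects what we need about Koszul flattenings and projections, and Section \ref{sec_known} describes the earlier work on which we build. The criterion, its effectiveness and its cost are treated in Section \ref{sec_criterion}, and cubic forms in Section \ref{sec_symmetric}. Section \ref{sec_application} contains an application to border rank and Comon's conjecture, and Section \ref{sec_conclusions} states what remains open.

\subsection*{Notation}
Vector spaces are complex, and a real decomposition is treated as a complex one. For a partition $\vect{h}\sqcup\vect{k}\sqcup\vect{l}$, we let $U$, $V$ and $W$ be the tensor products of the $\C^{n_j}$ over $j$ in $\vect{l}$, $\vect{k}$ and $\vect{h}$ respectively. Then \eqref{eqn_dec} becomes
\begin{align}\label{eqn_reshaped}
 \tensor{A}=\sum_{i=1}^r\vect{u}_i\otimes\vect{v}_i\otimes\vect{w}_i\in U\otimes V\otimes W.
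\end{align}
We put $N=\dim U=\Pi_\vect{l}$. The ordering of $\Pi_\vect{h},\Pi_\vect{k},\Pi_\vect{l}$ is assumed only in Theorem \ref{thm_main}. The conjugate transpose of $Y$ is $Y^H$.

\section{Preliminaries}\label{sec_prelim}

\subsection{Effective criteria}
Following \cite{COV}, a criterion for specific $r$-identifiability is \emph{effective} if the tensors that it certifies are dense, in the Euclidean topology, among those having a decomposition of length $r$. In the symmetric setting one considers only Waring decompositions $\sum_i\lambda_i\vect{a}_i^{\otimes d}$.

A property holds for \emph{generic} vectors $\vect{a}_i^j$ if it holds on a nonempty Zariski-open set. The real points of such a set are dense and of full measure in the real parameter space. So a criterion that certifies identifiability over $\C$ and holds generically is effective over both fields. All conditions below define constructible sets, by Chevalley's theorem. Hence they hold generically as soon as they hold on a Zariski-dense set.

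A list of vectors in a space of dimension $N$ is in \emph{general linear position} (GLP) if every sublist with at most $N$ members is linearly independent. Such a list can be extended to any length within GLP. For generic $\vect{a}_i^j$ the vectors $\vect{u}_1,\ldots,\vect{u}_r$ are in GLP, because the rank-$1$ tensors form an irreducible variety that spans $U$; see also \cite{COV}.

\subsection{Koszul flattenings}
Our criterion depends on two integers $2\le\beta\le\gamma$. Throughout, we put
\[
 q=\beta+\gamma-2,\qquad p=\gamma-2,\qquad \rho=\binom{q-1}{p}.
\]
The \emph{Koszul flattening} \cite{LO} of $\tensor{T}=\sum_i\vect{x}_i\otimes\vect{v}_i\otimes\vect{w}_i\in\C^q\otimes V\otimes W$ is the map
\[
 K(\tensor{T}):\Lambda^p\C^q\otimes V^*\to\Lambda^{p+1}\C^q\otimes W,\qquad
 \xi\otimes\varphi\mapsto\sum_i\varphi(\vect{v}_i)\,(\vect{x}_i\wedge\xi)\otimes\vect{w}_i.
\]
It depends only on $\tensor{T}$, and linearly so. The space $L(\vect{x})=\vect{x}\wedge\Lambda^p\C^q$ has dimension $\rho$ if $\vect{x}\ne0$, and
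\begin{align}\label{eqn_image}
 \im K(\tensor{T})\subset\sum_iL(\vect{x}_i)\otimes\vect{w}_i.
\end{align}
Thus each nonzero term contributes at most $\rho$ to the rank.

Given vectors $\vect{x}_i\in\C^q$, we call a set $B$ of indices a \emph{block} if the $\vect{x}_i$, $i\in B$, are linearly independent, or if they are nonzero and $|B|\le\beta$. Subsets of blocks are blocks. The next lemma is essentially known; compare \cite{KMW} and \cite[Lemma 3.1]{Lovitz}.

\begin{lemma}\label{lem_block}
Let $B$ be a block. If the lists $\vect{v}_i\in V=\C^\beta$ and $\vect{w}_i\in W=\C^\gamma$, $i\in B$, are both in GLP, then $K(\sum_{i\in B}\vect{x}_i\otimes\vect{v}_i\otimes\vect{w}_i)$ has rank $\rho|B|$.
\end{lemma}
\begin{proof}
The flattening factors as
\[
 \Lambda^p\C^q\otimes V^*\longrightarrow\bigoplus_{i\in B}L(\vect{x}_i)\longrightarrow\Lambda^{p+1}\C^q\otimes W.
\]
We show that the first map is surjective and the second is injective. If $|B|\le\beta$, this holds because the $\vect{v}_i$ are independent and so are the $\vect{w}_i$.

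Otherwise the $\vect{x}_i$ are independent. Both claims pass to subsets of $B$, so we may extend the three lists and assume that $\vect{x}_1,\ldots,\vect{x}_q$ is a basis. Write $\vect{x}_I$ for the exterior product of the $\vect{x}_i$ with $i\in I$. The space $L(\vect{x}_i)$ has the basis $\vect{x}_i\wedge\vect{x}_I$, where $|I|=p$ and $i\notin I$. The first map is the direct sum, over all $I$, of the maps $\varphi\mapsto(\varphi(\vect{v}_i))_{i\notin I}$. These are bijective because $q-p=\beta$. The second is the direct sum, over all $J$ with $|J|=p+1$, of the maps $(t_i)_{i\in J}\mapsto\sum_{i\in J}\pm t_i\vect{w}_i$. These are injective because $p+1\le\gamma$.
\end{proof}

\subsection{Projections}
From now on $q<N\le r$, and
\[
 m=r-N+q.
\]
A \emph{projection} is a surjective linear map $\pi:U\to\C^q$. We write
\[
 K_\pi=K\Bigl(\sum_{i=1}^r\pi\vect{u}_i\otimes\vect{v}_i\otimes\vect{w}_i\Bigr).
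\]
This map depends only on $\tensor{A}$ and $\pi$, and its rank only on $\tensor{A}$ and $\ker\pi$. Suppose that the $\vect{u}_i$ are in GLP. Then $\ker\pi$ contains at most $N-q$ of them, so at least $m$ of the $\pi\vect{u}_i$ are nonzero.

\begin{definition}
The \emph{excess} of $\pi$ is $\chi=|\{i:\pi\vect{u}_i\ne0\}|-m$, so that $0\le\chi\le N-q$. A projection is \emph{elementary} if $\chi=0$, that is, if its kernel is spanned by $N-q$ of the $\vect{u}_i$.
\end{definition}

For an elementary projection, the $m$ nonzero vectors $\pi\vect{u}_i$ are in GLP in $\C^q$. For other projections they can be very degenerate, but they always contain many blocks.

\begin{lemma}\label{lem_greedy}
Let the $\vect{u}_i$ be in GLP, let $\pi$ have excess $\chi$, and put $\vect{x}_i=\pi\vect{u}_i$. For every integer $0\le y\le\chi$ there is a set of $m+y$ indices that is a disjoint union of $\lceil m/q\rceil+\lceil y/\beta\rceil$ blocks.
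\end{lemma}
\begin{proof}
Suppose that $t<m$ indices have been used, and let $j=\min\{q,m-t\}$. There remain $r-t\ge N-q+j$ indices. Any $N-q+j$ of the $\vect{u}_i$ are independent, so their images span a space of dimension at least $j$. We can therefore take as the next block $j$ unused indices with independent $\vect{x}_i$. After $\lceil m/q\rceil$ steps, $m$ indices have been used, and $\chi$ indices with $\vect{x}_i\ne0$ remain. Divide $y$ of them into sets of size at most $\beta$.
\end{proof}

\section{Earlier criteria and their ranges}\label{sec_known}
Kruskal's proof examines the ranks of the matrices obtained by contracting $\tensor{A}$ with a linear form on $U$, and then applies a counting argument known as the permutation lemma. Jiang and Sidiropoulos \cite{JS} and Domanov and De Lathauwer \cite{DDL2013} turned these ranks into the hypothesis of a criterion. The resulting range for $n\times n\times n$ tensors, $r\le2n-\sqrt n-1$, was established in \cite{DDL2015}. Related geometric methods are the generalized catalecticant method of Laface, Massarenti and Rischter \cite{LMR} and the contraction varieties of Taveira Blomenhofer and Lovitz \cite{TBL}. A contraction that annihilates $n-1$ terms leaves $r-n+1$ of them in an $n\times n$ matrix, so this approach ends below $2n$.

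Lovitz and Petrov \cite{LP} weakened Kruskal's hypotheses without enlarging the generic range, and Sivan \cite{Sivan} showed that their condition can be verified in polynomial time. Polynomial-time criteria were also given by Koiran \cite{Koiran}, for $r\le4n/3$, and by Kothari, Moitra and Wein \cite{KMW}. The latter use the Koszul flattening of one fixed projection. They reach $(1-\eps)$ times the sum of the two largest dimensions, when these are comparable and the third is large.

For higher orders, criteria based on ordinary flattenings \cite{MMS,JLV} can do better than both \eqref{eqn_cov} and \eqref{eqn_main}. For even $d$ and equal dimensions they reach the order of $n^{d/2}$. Thus Theorem \ref{thm_main} improves on the reshaped Kruskal criterion in every order, but it is in order three that we claim to pass all known ranges.

Annihilating terms and then applying a Koszul flattening is an established way of proving lower bounds. Landsberg \cite{Landsberg} used it for the rank of matrix multiplication, and Landsberg and Micha{\l}ek \cite{LM} used it for border rank. Lovitz \cite{Lovitz} obtained in this way explicit tensors of border rank at least $3n-11n^{3/4}$. Those results estimate the flattening ranks of particular tensors. For identifiability we have to determine exactly the projections of lowest rank, and for effectiveness we have to do so for a generic tensor of rank $r$. The tool for this is Lemma \ref{lem_codim}. The triangular arrangement in its proof is inspired by \cite{LM,Lovitz} and by Roth's construction of linear spaces of matrices of large rank \cite{Roth}.

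\section{An effective criterion beyond Kruskal's range}\label{sec_criterion}

\subsection{The Koszul--Kruskal criterion}

\begin{proposition}[Koszul--Kruskal criterion]\label{prop_criterion}
Let $q<N\le r$. Assume that the decomposition \eqref{eqn_reshaped} satisfies the following conditions.
\begin{enumerate}
 \item[(K1)] The vectors $\vect{u}_1,\ldots,\vect{u}_r$ are in GLP.
 \item[(K2)] We have $\rank K_\pi=\rho m$ for every elementary projection, and $\rank K_\pi>\rho m$ for every other projection.
 \item[(K3)] If $\pi$ is elementary and $\pi\vect{u}_i\ne0$, then the only $\vect{w}\in W$ with $L(\pi\vect{u}_i)\otimes\vect{w}\subset\im K_\pi$ are the multiples of $\vect{w}_i$.
\end{enumerate}
Then $\tensor{A}$ is $r$-identifiable in $U\otimes V\otimes W$, and hence also as a tensor of order $d$.
\end{proposition}

The first half of the proof adapts the permutation lemma \cite{Kruskal}, along the lines of \cite{TBL}. Recovering the terms from the image of a Koszul flattening, as in the second half, is an idea from \cite{KMW}.

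\begin{proof}
Let $\tensor{A}=\sum_{j=1}^{r'}\vect{u}'_j\otimes\vect{v}'_j\otimes\vect{w}'_j$ have $r'\le r$ nonzero terms. Put $c=N-q\ge1$, so that $r=m+c$. By (K2) and \eqref{eqn_image}, at least $m$ of the $\vect{u}'_j$ lie outside any given $c$-dimensional subspace of $U$. Any $c$ or fewer vectors lie in such a subspace, so $r'=r$. It follows that no such subspace contains $c+1$ of the $\vect{u}'_j$; in other words, any $c+1$ of them are independent.

We claim that for $1\le k\le c$, the span of any $k$ of the $\vect{u}'_j$ contains at least $k$ of the $\vect{u}_i$. For $k=c$, the span is the kernel of a projection with $\rank K_\pi\le\rho m$. This projection is elementary by (K2), as required. Assume the claim for some $k\ge2$. Let $F$ be spanned by $k-1$ of the $\vect{u}'_j$, and suppose that it contains only $f\le k-2$ of the $\vect{u}_i$. The $r-k+1$ spaces $F+\C\vect{u}'_j$ given by the other indices $j$ meet pairwise in $F$, and each contains at least $k-f$ of the $\vect{u}_i$ outside $F$. Hence
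\[
 r\ge f+(r-k+1)(k-f)=k+(r-k)(k-f)\ge2r-k>r,
\]
a contradiction. The claim follows by descending induction.

For $k=1$ the claim says that each $\vect{u}'_j$ is proportional to some $\vect{u}_i$. No two of the $\vect{u}'_j$ are proportional, so after renumbering and rescaling we have $\vect{u}'_i=\vect{u}_i$ for all $i$.

Let $\pi$ be elementary, $\vect{x}_i=\pi\vect{u}_i$ and $S=\{i:\vect{x}_i\ne0\}$. Since $\rank K_\pi=\rho|S|$, the inclusion \eqref{eqn_image} gives
\begin{align}\label{eqn_direct}
 \im K_\pi=\bigoplus_{i\in S}L(\vect{x}_i)\otimes\vect{w}_i,
\end{align}
and the same holds with $\vect{w}'_i$ in place of $\vect{w}_i$. By (K3) we can rescale so that $\vect{w}'_i=\vect{w}_i$ for $i\in S$. Subtracting the two expressions for $K_\pi(\xi\otimes\varphi)$ yields
\[
 \sum_{i\in S}\varphi(\vect{v}_i-\vect{v}'_i)\,(\vect{x}_i\wedge\xi)\otimes\vect{w}_i=0\quad\text{for all $\xi$ and $\varphi$}.
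\]
The sum in \eqref{eqn_direct} is direct, so $\vect{v}'_i=\vect{v}_i$ for $i\in S$. Every index belongs to $S$ for some elementary $\pi$, so the two decompositions have the same terms.
\end{proof}

\begin{remark}\label{rem_limit}
Nonelementary projections exist, so (K2) forces $\rho m$ to be smaller than both $\binom qp\dim V$ and $\binom q{p+1}\dim W$. This means $m(q-p)<q\dim V$ and $m(p+1)<q\dim W$. Adding these inequalities, we find that the criterion can hold only for $r<\Pi_\vect{h}+\Pi_\vect{k}+\Pi_\vect{l}$. When $\Pi_\vect{h}/\Pi_\vect{k}$ is bounded, Theorem \ref{thm_main} thus proves effectiveness in asymptotically the whole range of applicability.
\end{remark}

\subsection{Effectiveness}
The difficulty lies in (K2), which concerns all projections at once. The kernels of the projections of excess $\chi$ depend on $q\chi$ parameters. We will show that, for each of them, having low rank imposes more than $q\chi$ conditions on the decomposition.

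Fix an integer $s\ge1$ and indices $k_0\in\vect{k}$ and $h_0\in\vect{h}$. Put $\delta_{k_0}=\beta$, $\delta_{h_0}=\gamma$, and $\delta_j=1$ for the other $j\in\vect{k}\cup\vect{h}$. Define
\begin{align}\label{eqn_G}
 g_j=\lfloor n_j/\delta_j\rfloor-s+1,\qquad
 G=\min\Bigl\{\prod_{j\in\vect{k}}g_j,\ \prod_{j\in\vect{h}}g_j\Bigr\}.
\end{align}
We always assume that all $g_j\ge1$. Let $\Var{P}$ be the vector space of all tuples $(\vect{a}_i^j)$ with $1\le i\le r$ and $j\in\vect{k}\cup\vect{h}$. A point of $\Var{P}$ determines the vectors $\vect{v}_i$ and $\vect{w}_i$.

\begin{lemma}\label{lem_codim}
Let $\vect{x}_1,\ldots,\vect{x}_r\in\C^q$, let $S\subset\{1,\ldots,r\}$ be a disjoint union of at most $G$ blocks, and let $1\le\kappa\le|S|$ be an integer. The set $\Var{B}\subset\Var{P}$ on which
\[
 \rank K\Bigl(\sum_{i=1}^r\vect{x}_i\otimes\vect{v}_i\otimes\vect{w}_i\Bigr)<\rho\,(|S|-2\kappa+2)
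\]
has codimension at least $\kappa s$. If $|\vect{k}|=|\vect{h}|=1$, $V=W$ and $\beta=\gamma$, then the same bound holds inside the subspace of $\Var{P}$ where $\vect{v}_i=\vect{w}_i$ for all $i$.
\end{lemma}
\begin{proof}
The set $\Var{B}$ is defined by homogeneous polynomials. By the projective dimension theorem, it suffices to find a linear subspace $\Var{E}\subset\Var{P}$ of dimension $\kappa s$ that contains no nonzero point of $\Var{B}$.

Write $S=B_1\sqcup\cdots\sqcup B_b$ with $b\le G$. Order multi-indices lexicographically, and choose
\[
 \sigma(1)<\cdots<\sigma(b)\ \text{ in }\prod_{j\in\vect{k}}\{1,\ldots,g_j\},\qquad
 \tau(1)<\cdots<\tau(b)\ \text{ in }\prod_{j\in\vect{h}}\{1,\ldots,g_j\}.
\]
Let $\alpha_j(\ell)$ be the $j$th coordinate of $\sigma(\ell)$ if $j\in\vect{k}$, and of $\tau(\ell)$ if $j\in\vect{h}$. Regard $\C^{\delta_j}\otimes\C^{g_j+s-1}$ as a coordinate subspace of $\C^{n_j}$, and let $\vect{e}_1,\vect{e}_2,\ldots$ be the standard basis of its second factor. Put $\vect{z}_\delta(i)=(1,i,\ldots,i^{\delta-1})\in\C^\delta$. For fixed $\delta$ these vectors are in GLP.

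To a tuple $f=(f_0,\ldots,f_{s-1})$ of univariate polynomials of degree less than $\kappa$ we associate the point of $\Var{P}$ given by
\[
 \vect{a}_i^j=\vect{z}_{\delta_j}(i)\otimes\sum_{t=0}^{s-1}f_t(i)\,\vect{e}_{\alpha_j(\ell)+t}\quad\text{for }i\in B_\ell,
 \qquad \vect{a}_i^j=0\quad\text{for }i\notin S.
\]
This point depends linearly on $f$, and it determines $f$ because $\kappa\le|S|$. So these points form a linear space $\Var{E}$ of dimension $\kappa s$.

Let $f\ne0$, and let $t_-$ and $t_+$ be the smallest and the largest $t$ with $f_t\ne0$. Put
\[
 \sigma'(\ell)=\sigma(\ell)+(t_-,\ldots,t_-),\qquad \tau'(\ell)=\tau(\ell)+(t_+,\ldots,t_+).
\]
Both sequences are again strictly increasing. We view $\vect{v}_i$ as an array of vectors of $\C^\beta$, and $\vect{w}_i$ as an array of vectors of $\C^\gamma$, indexed by multi-indices. For $i\in B_\ell$ we have:
\begin{itemize}
 \item $\vect{v}_i$ vanishes before position $\sigma'(\ell)$, where it equals $f_{t_-}(i)^{|\vect{k}|}\,\vect{z}_\beta(i)$;
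 \item $\vect{w}_i$ vanishes after position $\tau'(\ell)$, where it equals $f_{t_+}(i)^{|\vect{h}|}\,\vect{z}_\gamma(i)$.
\end{itemize}

Consider the submatrix of the flattening whose rows belong to the positions $\tau'(1),\ldots,\tau'(b)$ and whose columns belong to the positions $\sigma'(1),\ldots,\sigma'(b)$. A term with $i\in B_\ell$ contributes to the rows at $\tau'(\mu)$ and the columns at $\sigma'(\mu')$ only if $\mu\le\ell\le\mu'$. The submatrix is therefore block triangular, and its $\ell$th diagonal block is
\[
 K\Bigl(\sum_{i\in B_\ell}f_{t_-}(i)^{|\vect{k}|}f_{t_+}(i)^{|\vect{h}|}\;\vect{x}_i\otimes\vect{z}_\beta(i)\otimes\vect{z}_\gamma(i)\Bigr).
\]
By Lemma \ref{lem_block}, the rank of this matrix is $\rho$ times the number of $i\in B_\ell$ with $f_{t_-}(i)f_{t_+}(i)\ne0$. The nonzero polynomial $f_{t_-}f_{t_+}$ has at most $2\kappa-2$ roots. The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks, so the flattening has rank at least $\rho(|S|-2\kappa+2)$, as required.

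For the last assertion choose $\sigma=\tau$. Then $\vect{v}_i=\vect{w}_i$ at every point of $\Var{E}$.
\end{proof}

The next lemma takes care of (K3).

\begin{lemma}\label{lem_separation}
Let $\vect{x}_i\in\C^q$, $i\in S$, be in GLP, and assume $\lceil|S|/q\rceil+1\le G$. At a generic point of $\Var{P}$, the sum $\Sigma=\sum_{i\in S}L(\vect{x}_i)\otimes\vect{w}_i$ is direct, and for each $i\in S$ the inclusion $L(\vect{x}_i)\otimes\vect{w}\subset\Sigma$ implies $\vect{w}\in\C\vect{w}_i$.
\end{lemma}
\begin{proof}
Fix $i\in S$. Directness is an open condition. Where it holds, the solutions $\vect{w}$ form the kernel of a map of vector bundles, and $\vect{w}_i$ is a nonzero solution. So the conclusion for $i$ is an open condition, and one example suffices.

As in the previous proof, we can write $W=W_0\oplus W_1\oplus\cdots\oplus W_G$, where each $W_\ell$ with $\ell\ge1$ has dimension $\gamma$ and consists of tensors of rank at most $1$. Choose $0\ne\vect{w}_i\in W_G$. Divide $S\setminus\{i\}$ into sets $B_1,\ldots,B_{G-1}$ of size at most $q$, and choose the $\vect{w}_j$, $j\in B_\ell$, in GLP in $W_\ell$. The sum $\Sigma$ is then direct, by Lemma \ref{lem_block} and \eqref{eqn_image}. It also splits along the $W_\ell$, so each component of a solution is a solution. Solutions in $W_0$ vanish, and those in $W_G$ are multiples of $\vect{w}_i$.

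Let $\vect{w}\in W_\ell$ be a solution, where $1\le\ell<G$. Extend the $\vect{x}_j$, $j\in B_\ell$, to a basis $\vect{y}_1,\ldots,\vect{y}_q$ that is in GLP together with $\vect{x}_i$. Extend the corresponding $\vect{w}_j$ to a list $\vect{c}_1,\ldots,\vect{c}_q$ in GLP in $W_\ell$. Then
\[
 L(\vect{x}_i)\otimes\vect{w}\subset\sum_{j=1}^qL(\vect{y}_j)\otimes\vect{c}_j=\bigoplus_{|J|=p+1}\vect{y}_J\otimes\langle\vect{c}_j:j\in J\rangle.
\]
No coordinate of $\vect{x}_i$ in this basis is zero. Hence, for $j\in J$, the coefficient of $\vect{y}_J$ in $\vect{x}_i\wedge\vect{y}_{J\setminus\{j\}}$ is nonzero. It follows that $\vect{w}\in\langle\vect{c}_j:j\in J\rangle$ for every $J$. Since $p+2=\gamma\le q$, these spaces include all coordinate hyperplanes of the basis $\vect{c}_1,\ldots,\vect{c}_\gamma$ of $W_\ell$. Thus $\vect{w}=0$.
\end{proof}

We can now give an explicit range of effectiveness.

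\begin{theorem}\label{thm_range}
Let $q<N$ and $s>3q$. Define $G$ by \eqref{eqn_G}, and put $g=\lfloor3qN/(\beta s)\rfloor+1$. If
\begin{align}\label{eqn_range}
 N\le r\le N+q\,(G-g-1),
\end{align}
then the generic decomposition \eqref{eqn_dec} satisfies \textup{(K1)--(K3)}. Moreover, it satisfies
\begin{align}\label{eqn_gap}
 \rank K_\pi\ge\rho\,\bigl(m+\lfloor q\chi/s\rfloor+1\bigr)
\end{align}
for every projection $\pi$ of excess $\chi\ge1$.
\end{theorem}
\begin{proof}
Fix any $\vect{u}_1,\ldots,\vect{u}_r$ in GLP. It suffices to prove the remaining assertions at a generic point of $\Var{P}$. The upper bound in \eqref{eqn_range} says that $\lceil m/q\rceil\le G-g$.

There are finitely many kernels of elementary projections. For each of them, Lemma \ref{lem_greedy} with $y=0$ and Lemma \ref{lem_codim} with $\kappa=1$ show that generically $\rank K_\pi=\rho m$. Then \eqref{eqn_direct} holds, and Lemma \ref{lem_separation} gives (K3) because $g\ge1$.

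Now let $\pi$ have excess $\chi\ge1$. Put $\kappa=\lfloor q\chi/s\rfloor+1$ and $y=3\kappa-2$. Then $y-1\le3q\chi/s$, and this number is smaller than both $\chi$ and $\beta g$. Hence $y\le\chi$ and $\lceil y/\beta\rceil\le g$. Lemma \ref{lem_greedy} provides a set $S$ of $m+y$ indices that is a disjoint union of at most $G$ blocks. As $|S|-2\kappa+2=m+\kappa$, Lemma \ref{lem_codim} shows that \eqref{eqn_gap} fails for this $\pi$ only on a subset of $\Var{P}$ of codimension at least $\kappa s>q\chi$.

The kernel of a projection of excess $\chi$ contains $N-q-\chi$ of the $\vect{u}_i$. Modulo their span, it is a $\chi$-dimensional subspace of a space of dimension $q+\chi$. These kernels therefore form a set of dimension at most $q\chi$. Consequently, the pairs consisting of such a kernel and a point of $\Var{P}$ at which \eqref{eqn_gap} fails form a constructible set of dimension less than $\dim\Var{P}$. Its image in $\Var{P}$ is not dense. There are finitely many values of $\chi$, so \eqref{eqn_gap} holds generically for all nonelementary projections at once. This also proves (K2).
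\end{proof}

\subsection{Choosing the parameters}
For large dimensions, $G$ is close to the smaller of $\Pi_\vect{k}/\beta$ and $\Pi_\vect{h}/\gamma$. One should therefore take $\gamma/\beta$ close to $\Pi_\vect{h}/\Pi_\vect{k}$.

\begin{proof}[Proof of Theorem \ref{thm_main}, part I]
We prove the statement on the range. Put
\[
 \lambda=\min\{\Pi_\vect{h}/\Pi_\vect{k},\eps^{-1}\},\quad \beta=\lceil3/\eps\rceil,\quad\gamma=\lfloor\lambda\beta\rfloor,\quad s=\lceil6q^2/\eps\rceil.
\]
These numbers are bounded in terms of $\eps$. Hence, if $n_0$ is large, then $q<N$ and all $g_j\ge1$. Since $\Pi_\vect{h}/\gamma\ge\Pi_\vect{k}/\beta$, we have $G\ge(1-o(1))\Pi_\vect{k}/\beta$ as $n_0\to\infty$, uniformly for fixed $d$ and $\eps$. Furthermore,
\[
 q/\beta>1+\lambda-3/\beta\ge(1-\eps/2)(1+\lambda),\qquad q(g+1)\le\eps N/2+2q.
\]
The upper bound in \eqref{eqn_range} is thus at least
\[
 (1-\eps/2)\,\Pi_\vect{l}+(1-o(1))(1-\eps/2)(1+\lambda)\,\Pi_\vect{k}-2q.
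\]
For large $n_0$ this exceeds $(1-\eps)(\Pi_\vect{l}+(1+\lambda)\Pi_\vect{k})$, which is the bound in \eqref{eqn_main}.
\end{proof}

\begin{example}
Consider the format $N\times n\times n$ with $n$ large and $n\le N=o(n^2)$. Fix $\beta=\gamma$ and take $s=\lceil\sqrt N\rceil$. Theorem \ref{thm_range} gives effectiveness for
\[
 N\le r\le N+(2-2/\beta)\,n-O(\sqrt N),
\]
whereas the bound of \cite{DDL2015} is $N+n-\sqrt N-1$. For $N=n$, the choice $\beta=3$ already gives $\frac73n-O(\sqrt n)$. In that case $\pi$ maps onto $\C^4$, and $K_\pi$ is a $6n\times4n$ matrix.
\end{example}

\subsection{Computational complexity}
We count arithmetic operations and comparisons of real numbers. Conditions (K1) and (K3), and the part of (K2) about elementary projections, amount to linear algebra on $2^{O(r)}$ matrices. For the other projections we use the following consequence of Renegar's theorem \cite{Renegar}: whether a real polynomial of degree $D\ge2$ in $v$ variables has a real zero can be decided with $D^{O(v)}$ operations. Inequality \eqref{eqn_gap} allows us to keep $D$ bounded and $v$ linear in $r$.

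Put $\nu=s+q^2$, and let $R$ be a matrix with $\binom qp\dim V$ rows and $\rho m+\nu$ columns. The test is as follows.
\begin{enumerate}
 \item[S1.] Verify (K1), (K3), and that $\rank K_\pi=\rho m$ for all elementary $\pi$.
 \item[S2.] For every set $S$ of $m+1$ indices, verify that the system
 \[
  \pi\pi^H=I_q,\quad Y^HY=I_\nu,\quad K_\pi RY=0,\quad t_i\|\pi\vect{u}_i\|^2=1\ \ (i\in S)
 \]
 has no solution with $\pi\in\C^{q\times N}$, $Y\in\C^{(\rho m+\nu)\times\nu}$ and $t_i\in\R$.
 \item[S3.] If all verifications succeed, report that $\tensor{A}$ is $r$-identifiable. Otherwise the test is inconclusive.
\end{enumerate}

\begin{proposition}\label{prop_cost}
For every $R$, a decomposition that passes the test satisfies \textup{(K1)--(K3)}. For bounded $q$ and $s$, the test takes $2^{O(r)}\Pi^{O(1)}$ operations. If the generic decomposition, or the generic Waring decomposition, satisfies \textup{(K1)--(K3)} and \eqref{eqn_gap}, then for generic $R$ the test is effective for that class of decompositions.
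\end{proposition}
\begin{proof}
Step S2 succeeds exactly when $\rank(K_\pi R)>\rho m$ for every nonelementary $\pi$ with orthonormal rows. Every projection has the same kernel as one with orthonormal rows, and $\rank K_\pi\ge\rank(K_\pi R)$. This proves the first assertion.

Since $m,N\le r$, each system has $O(r)$ real unknowns, and its equations have degree at most $3$. The sum of their squared absolute values is one real polynomial of degree at most $6$. There are at most $2^r$ systems, so Renegar's theorem gives the stated cost.

Finally, fix a decomposition satisfying (K1)--(K3) and \eqref{eqn_gap}. Let $\pi$ have excess $\chi\ge1$, and put $\kappa=\lfloor q\chi/s\rfloor+1$. The linear map $R\mapsto K_\pi R$ is onto the space of matrices with $\rho m+\nu$ columns in $\im K_\pi$. So the condition $\rank(K_\pi R)\le\rho m$ on $R$ has codimension
\[
 \nu\,(\rank K_\pi-\rho m)\ge\nu\kappa>q\chi+q^2.
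\]
The projections of excess $\chi$ form a set of dimension at most $q\chi+q^2$. Hence a generic $R$ satisfies $\rank(K_\pi R)>\rho m$ for all nonelementary $\pi$. The pairs of a decomposition and a matrix $R$ with this property thus form a dense constructible set. For generic $R$, its fiber contains a nonempty Zariski-open set of decompositions.
\end{proof}

The matrix $R$ can be drawn at random once for the given format and rank. An unlucky choice cannot produce a false certificate.

\begin{proof}[Proof of Theorem \ref{thm_main}, part II]
The parameters in part I are bounded in terms of $\eps$, so Proposition \ref{prop_cost} applies.
\end{proof}

\section{Symmetric identifiability}\label{sec_symmetric}
Consider a Waring decomposition $\tensor{A}=\sum_{i=1}^r\vect{a}_i^{\otimes3}\in S^3\F^n$. Coefficients are unnecessary, since cube roots exist in $\F$. Proposition \ref{prop_criterion} applies with $\vect{u}_i=\vect{v}_i=\vect{w}_i=\vect{a}_i$. Effectiveness needs a separate argument, because the first factor can no longer be fixed while the other two vary.

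\begin{proposition}\label{prop_symmetric}
Let $\beta=\gamma$, $q<N=n$ and $s>3q$. Put
\[
 G=\lfloor(n-q)/\beta\rfloor-s+1,\qquad g=\lfloor3qn/(\beta s)\rfloor+1.
\]
If \eqref{eqn_range} holds, then the generic Waring decomposition of length $r$ satisfies \textup{(K1)--(K3)} and \eqref{eqn_gap}.
\end{proposition}
\begin{proof}
Let $A=(\vect{a}_1,\ldots,\vect{a}_r)$ be in GLP. Call a nonelementary projection \emph{bad} for $A$ if it violates \eqref{eqn_gap}, and an elementary one \emph{bad} if it violates (K3) or has $\rank K_\pi<\rho m$. Fix a set $I$ of $n-q-\chi$ indices, where $\chi\ge0$. Let $\Var{Z}_I$ be the constructible set of pairs $(A,\ker\pi)$ such that $A$ is in GLP, $\pi$ is bad for $A$, and $\pi\vect{a}_i=0$ exactly for $i\in I$. It suffices to show that $\dim\Var{Z}_I<nr$. The kernels form a Grassmannian of dimension $q(n-q)$, so we must show that the fiber over each kernel has codimension greater than $q(n-q)$ in $(\C^n)^r$.

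Fix $\pi$, and choose coordinates $\C^n=\C^q\oplus\C^{n-q}$ in which it is the first projection. Write $\vect{a}_i=(\vect{x}_i,\vect{b}_i)$. The equations $\vect{x}_i=0$ for $i\in I$ impose $q(n-q-\chi)$ conditions. Fix vectors $\vect{x}_1,\ldots,\vect{x}_r$ that occur in the fiber. It remains to show that the corresponding tuples $(\vect{b}_i)$ have codimension greater than $q\chi$.

The Koszul flattening of $\sum_i\vect{x}_i\otimes\vect{b}_i\otimes\vect{b}_i$ is a submatrix of $K_\pi$, and $G$ is the number \eqref{eqn_G} for $V=W=\C^{n-q}$. The $\vect{x}_i$ are the projections of a list in GLP, so Lemma \ref{lem_greedy} applies to them. If $\chi\ge1$, choose $\kappa$, $y$ and $S$ as in the proof of Theorem \ref{thm_range}. The last assertion of Lemma \ref{lem_codim} gives codimension at least $\kappa s>q\chi$.

If $\chi=0$, we must show that $\pi$ is not bad for generic $\vect{b}_i$. The same lemmas with $y=0$ and $\kappa=1$ give $\rank K_\pi=\rho m$, so $\im K_\pi=\bigoplus_{i\notin I}L(\vect{x}_i)\otimes\vect{a}_i$. By Lemma \ref{lem_separation}, the second projection $\C^n\to\C^{n-q}$ maps this space isomorphically onto $\bigoplus_{i\notin I}L(\vect{x}_i)\otimes\vect{b}_i$. Suppose that $L(\vect{x}_i)\otimes\vect{w}\subset\im K_\pi$ for some $i\notin I$. By the same lemma, the second component of $\vect{w}$ equals $t\vect{b}_i$ for some $t\in\C$. Then $L(\vect{x}_i)\otimes(\vect{w}-t\vect{a}_i)$ lies in $\im K_\pi$ and is mapped to zero. Hence $\vect{w}=t\vect{a}_i$, as required by (K3).
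\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cubic}]
For $n\times n\times n$ tensors, the number \eqref{eqn_G} is at least the $G$ of Proposition \ref{prop_symmetric}, so we use the latter in both cases. The stated range is empty unless $n\ge625$. For such $n$ take
\[
 \beta=\gamma=\lceil n^{1/4}/2\rceil,\qquad s=\lceil\sqrt{6n}\,\rceil.
\]
Then $q=2\beta-2<n^{1/4}$ and $s>3q$. From $q<2\beta$ we get $G>n/\beta-s-2$ and $g<6n/s+1$. Therefore $G-g-1>n/\beta-5\sqrt n-5$, and
\[
 n+q(G-g-1)>3n-\frac{2n}{\beta}-n^{1/4}(5\sqrt n+5)\ge3n-9n^{3/4}-5n^{1/4}\ge3n-10n^{3/4}.
\]
In particular $G\ge1$. The first assertion follows from Theorem \ref{thm_range} and Proposition \ref{prop_symmetric}.

For fixed $\beta=\gamma$ and $s$, the upper bound in \eqref{eqn_range} is at least $(3-2/\beta-6q/s)n-O(1)$. Choose first $\beta$ and then $s>3q$ so that $2/\beta+6q/s<\eps$. The second assertion now follows from Proposition \ref{prop_cost}.
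\end{proof}

\begin{remark}
Every cubic form in $n$ variables lies in the span of a subscheme of the Veronese variety of length at most $2n$ \cite{BR}. So for $r>2n$, the uniqueness in Theorem \ref{thm_cubic} cannot come from an argument that applies equally to all finite schemes.
\end{remark}

\section{Application to border rank and Comon's conjecture}\label{sec_application}
Taveira Blomenhofer and Lovitz \cite{TBL} proved that Kruskal's condition determines the border rank as well. The border substitution argument, as in \cite{LM,Lovitz}, gives the same conclusion in our range.

\begin{proposition}
A tensor satisfying \textup{(K1)} and \textup{(K2)} has border rank $r$.
\end{proposition}
\begin{proof}
Suppose that $\tensor{A}$ is a limit of sums of $r-1$ terms. For each sum, choose a projection with orthonormal rows that annihilates $N-q$ of its terms. The corresponding flattening has rank at most $\rho(m-1)$. A subsequence of these projections converges to a projection $\pi$, and then $\rank K_\pi\le\rho(m-1)$. This contradicts (K2).
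\end{proof}

Proposition \ref{prop_criterion} excludes all other decompositions, symmetric or not. Thus a cubic form that passes the test has Waring rank, tensor rank and border rank equal to $r$, and its Waring decomposition is its only tensor rank decomposition. Equality of the first two ranks is the assertion of Comon's conjecture. For cubics, \cite{COV} derives it from Kruskal's criterion up to rank about $\frac32n$. By Theorem \ref{thm_cubic}, our criterion certifies it for generic Waring decompositions up to rank $3n-10n^{3/4}$.

\section{Conclusions}\label{sec_conclusions}
Using Koszul flattenings in Kruskal's argument asymptotically doubles the effective range for every reshaping. In order three, with comparable dimensions, the range becomes asymptotically the sum of all three dimensions, where earlier criteria reached the sum of two. Unlike Kruskal's criterion, (K2) depends on the coefficients of the terms, a possibility that was suggested in \cite{COV}.

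The ideal result would be a criterion of comparable cost that is effective whenever generic identifiability holds. We have neither proved nor disproved its existence. By Remark \ref{rem_limit}, even passing $3n$ for $n\times n\times n$ tensors requires a different criterion. We also do not know whether any effective criterion for $r\ge(2+\eps)n$ can be tested in polynomial time.

\end{document}
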